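\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{Proof}[1]{\medskip\noindent\textbf{Proof of #1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{Stopping with a Hidden Common Base --- A $0.493$ Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the prophet inequality for rewards $Z+X_1,\ldots,Z+X_n$, where the $X_i$ are independent and nonnegative and the common base $Z\geq0$ is not observed. Correa et al.\ (2026) showed that the best ratio attainable by single-threshold rules lies between $0.41$ and $0.475$, and asked whether rules of another form attain the classical ratio $1/2$. We construct an adaptive rule with ratio $0.493$. It keeps one bit of memory and uses no information about $Z$. The optimal ratio therefore lies in $[0.493,0.5]$, and single thresholds are strictly suboptimal. The same construction attains $1/2$ when the $X_i$ are identically distributed, and also when their maximum has a nondegenerate lower tail in an explicit sense. Whether $1/2$ is attainable for every instance remains open.
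\end{abstract}

\noindent\textbf{Keywords:} Optimal stopping; Prophet inequalities; Correlated rewards; Common-base model; Robustness.\\[2mm]
\noindent\textbf{AMS Subject Classification:} \textit{Primary}: 60G40; 62L15; \textit{Secondary}: 68W27; 90C39.

\section{Introduction}

We are concerned with inequalities of the form
\begin{equation}\label{eq:problem}
\E[Y_\tau]\geq\rho\,\E\Big[\max_{1\leq i\leq n}Y_i\Big],\qquad Y_i=Z+X_i,
\end{equation}
where $Z,X_1,\ldots,X_n$ are independent and nonnegative, the laws of the $X_i$ are known, and $\tau$ is a stopping rule that sees only the sums $Y_i$. This is the \textit{common-base model}. A large observation may indicate a good item or merely a large base, and the decision-maker has to act before these can be told apart. For $Z=0$, the best universal constant is $\rho=1/2$, by the theorem of Krengel, Sucheston and Garling \cite{KS78}.

Our aim is to find out how much of this constant survives when the base is hidden. Correa, Fichtl, Jlibene, Laraki, Livanos, Schewior and Verdugo \cite{C26} analyzed the rules that accept the first observation above one, possibly random, threshold and accept the last observation if there is none. They proved that this class achieves $0.41$ and cannot achieve $0.475$. They posed the existence of a $1/2$-competitive rule of a different form as an open question. To our knowledge, $0.41$ is the best guarantee previously known for any rule.

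We prove \eqref{eq:problem} with $\rho=0.493$. This shrinks the gap to $1/2$ from $0.09$ to $0.007$ and separates adaptive rules from all single-threshold rules. The guarantee holds conditionally on every value of $Z$, so the law of $Z$ need not be known. We also answer the question of \cite{C26} affirmatively for i.i.d.\ $X_i$, and for all instances in which the maximum of the $X_i$ satisfies a mild condition on its lower tail. We do not obtain $1/2$ in full generality.

The rule has an active and a passive mode. In the active mode, it accepts the first moderately large observation with a probability that increases over time. If it declines that observation, it becomes passive and waits for a high one. The analysis carries a lower bound that is affine in the value of the base backwards through time, by means of a one-step inequality that holds for every realization. An item that is good in its own right improves the slope of this bound, which pays for a larger acceptance probability later on. Large values of the base are handled at the first observation. What remains is a scalar inequality in which the base no longer appears.

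For independent rewards, Samuel-Cahn \cite{SC84} showed that a single threshold achieves $1/2$; see also Kleinberg and Weinberg \cite{KW12}. Under arbitrary dependence only $1/n$ can be guaranteed (Hill and Kertz \cite{HK92}). Positive results are known under negative dependence (Rinott and Samuel-Cahn \cite{RS87}), under pairwise independence (Caragiannis et al.\ \cite{CGLW21}) and for Markov random fields (Livanos, Patton and Singla \cite{LPS24}). For rewards that are independent given a general latent variable with $K$ values, the optimal ratio is of order $1/K$ (AmaniHamedani et al.\ \cite{A26}), so the additive form in \eqref{eq:problem} matters. Valuations of this form appear in mechanism design (Chawla, Malec and Sivan \cite{CMS15}, Bateni et al.\ \cite{B15}). They are a special case of the linear correlations of Immorlica, Singla and Waggoner \cite{ISW20}, whose results give the ratio $1/8$ here, as noted in \cite{C26}.

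Several ingredients have precedents. The stability of threshold rules under upward shifts (Lemma~\ref{lem:passive}) is related to the augmentation lemma of \cite{ISW20} and to the quasiconcavity of threshold values in \cite{C26}. Dividing an acceptance probability by a survival probability is familiar from Alaei \cite{A14} and from online contention resolution (Feldman, Svensson and Zenklusen \cite{FSZ16}). Backward induction on bounds that are linear in the law of a hidden state goes back to Smallwood and Sondik \cite{SS73}. Lemma~\ref{lem:selection} extends a tail estimate for single thresholds from \cite{C26}. Our proofs are self-contained.

Section~\ref{sec:setup} fixes the setting and Section~\ref{sec:main} states the prophet inequalities. Section~\ref{sec:alg} constructs the rule, and Section~\ref{sec:bounds} bounds its guarantee from below. Section~\ref{sec:num} gives a numerical illustration. The proofs are collected in the Appendix.

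\section{Optimal Stopping with a Common Base}\label{sec:setup}

\subsection{Basic Notions}

Let $X_1,\ldots,X_n$ be independent, nonnegative and integrable, and put
\[
M:=\max_{1\leq i\leq n}X_i,\qquad F(x):=\P(M\leq x).
\]
For $z\geq0$, we write $\E_z$ for the expectation when the observations are $Y_i=z+X_i$. A \textit{rule} is a random index $\tau\in\{1,\ldots,n\}$ such that the decision to stop at $i$ depends only on $Y_1,\ldots,Y_i$ and on independent randomization. It may depend on the laws of the $X_i$, but not on $z$.

For $0\leq i\leq n$, an \textit{$i$-rule} $\sigma$ is defined in the same way from $Y_{i+1},\ldots,Y_n$ alone, except that it may decline everything, in which case $\sigma=\infty$. Its \textit{value} is
\[
v_\sigma(z):=\E_z[X_\sigma],\qquad X_\infty:=0.
\]
Since $X_n\geq0$, a $0$-rule $\sigma$ yields a rule $\tau=\sigma\wedge n$ with $\E_z[X_\tau]\geq v_\sigma(z)$.

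\subsection{The Stopping Problem}

We call a rule \textit{uniformly $\rho$-competitive} if
\begin{equation}\label{eq:uniform}
\E_z[Y_\tau]\geq\rho\,(z+\E[M])\qquad\text{for all }z\geq0.
\end{equation}
Integrating over $z$ gives \eqref{eq:problem} for every nonnegative $Z$ that is independent of $(X_1,\ldots,X_n)$. No $\rho>1/2$ is possible in general. Indeed, take $Z=0$, $X_1=1$, and $X_2=1/\varepsilon$ with probability $\varepsilon$ and $X_2=0$ otherwise. Every rule earns $1$, whereas $\E[M]=2-\varepsilon$.

The case $\E[M]=0$ is trivial, so in the construction and its analysis we rescale to $\E[M]=1$. We fix $\rho\in(0,1/2]$ and set
\begin{equation}\label{eq:constants}
\kappa:=1-\rho,\qquad H:=2\rho,\qquad s:=\kappa\Big(1+\ln\frac1\kappa\Big)-\rho,\qquad\gamma:=2\sqrt{\kappa s}-s.
\end{equation}
Here $0<s\leq\kappa$, because $\kappa\geq\rho$ and $0<\kappa\ln(1/\kappa)\leq1-\kappa$. To obtain \eqref{eq:uniform}, it suffices to find a $0$-rule $\sigma$ with
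\begin{equation}\label{eq:target}
v_\sigma(z)\geq\rho-\kappa z\qquad\text{for all }z\geq0.
\end{equation}

\section{Prophet Inequalities}\label{sec:main}

\subsection{The General Case}

Our main result requires nothing beyond the assumptions of Section~\ref{sec:setup}.

\begin{theorem}\label{th:main}
For all independent, nonnegative and integrable $X_1,\ldots,X_n$, there is a uniformly $0.493$-competitive rule. More generally, there is a uniformly $\rho$-competitive rule for each $\rho\in(0,1/2]$ for which $\gamma\geq\rho$ in \eqref{eq:constants}.
\end{theorem}

The optimal constant in \eqref{eq:problem} thus lies in $[0.493,0.5]$. It exceeds the constant of the single-threshold class, which is at most $0.475$ by \cite{C26}.

\subsection{Attaining the Classical Constant}

With $\rho=1/2$, our construction can fall short only if the laws of the $X_i$ differ and $M$ is rarely much below a certain quantile.

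\begin{theorem}\label{th:half}
A uniformly $1/2$-competitive rule exists in each of the following cases:
\begin{itemize}
\item[(i)] $X_1,\ldots,X_n$ are identically distributed;
\item[(ii)] the quantile $q:=\inf\{x:F(x)\geq\frac12\ln2\}$ satisfies
\begin{equation}\label{eq:tail}
\E[(q-M)^+]\geq\big(1-\sqrt{\ln2}\big)^2\,(\E[M]-q).
\end{equation}
\end{itemize}
\end{theorem}

The constant in \eqref{eq:tail} is smaller than $0.029$. The condition holds in particular when $M$ has an increasing hazard rate:

\begin{corollary}\label{cor:ifr}
If $x\mapsto\P(M>x)$ is log-concave on $\mathbb{R}$, there is a uniformly $1/2$-competitive rule.
\end{corollary}

Our proofs use the nonnegativity of the $X_i$ in an essential way. The next observation shows that a proof of $1/2$ for all instances would also have to cover rewards of arbitrary sign.

\begin{proposition}\label{prop:signed}
Suppose that for all bounded, independent, nonnegative $Z,X_1,\ldots,X_n$ and all $n$, some rule satisfies \eqref{eq:problem} with $\rho=1/2$. Then, for all bounded, independent, real-valued $Z,\xi_1,\ldots,\xi_n$ with $Z\geq0$,
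\[
\sup_\sigma\E[\xi_\sigma1_{\sigma\leq n}]\geq\frac12\Big(\E\big[\max(0,\xi_1,\ldots,\xi_n)\big]-\E[Z]\Big),
\]
where $\sigma$ ranges over the $0$-rules based on the observations $Z+\xi_i$.
\end{proposition}

\section{A Two-Mode Stopping Algorithm}\label{sec:alg}

\subsection{The Passive Mode}

Let $\pi_i$ be the $i$-rule that accepts the first $Y_j\geq H$ with $j>i$. Its value at $z=0$ is the number $g_i$ given by
\begin{equation}\label{eq:g}
g_n:=0,\qquad g_{i-1}:=\E[X_i1_{X_i\geq H}]+\P(X_i<H)\,g_i.
\end{equation}

\begin{lemma}\label{lem:passive}
\begin{itemize}
\item[(i)] $v_{\pi_i}(z)\geq\min(g_i,H-z)$ for all $i$ and all $z\geq0$.
\item[(ii)] If $g_0\geq\rho$, then $\pi_0$ satisfies \eqref{eq:target}.
\item[(iii)] If $g_0<\rho$, then $g_0\geq g_1\geq\cdots\geq g_n=0$.
\end{itemize}
\end{lemma}

In view of (ii), we assume $g_0<\rho$ in the rest of this section and in Section~\ref{sec:bounds}, and we put
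\[
c:=H-g_0>0.
\]
For $z\leq c$, the base does no harm in the passive mode: $v_{\pi_i}(z)\geq g_i$.

\subsection{The Active Mode}

Given $a\in[\kappa,1]$, $\theta\leq c$ and an $i$-rule $\sigma$ with $i\geq1$, let $T_i(a,\theta,\sigma)$ be the $(i-1)$-rule that treats $Y_i$ as follows:
\begin{itemize}
\item if $Y_i\geq H$, accept;
\item if $\theta\leq Y_i<H$, accept with probability $a$, and otherwise continue with $\pi_i$;
\item if $Y_i<\theta$, continue with $\sigma$.
\end{itemize}
The following one-step inequality drives the construction. Its hypothesis concerns only $z\leq c$, while its conclusion holds for every $z$.

\begin{lemma}\label{lem:step}
Let $a\in[\kappa,1]$ and $\theta\leq c$, and let $\sigma$ be an $i$-rule with
\begin{equation}\label{eq:hyp}
v_\sigma(z)\geq a(\theta-z)+(1-a)g_i\qquad\text{for all }z\in[0,c].
\end{equation}
Let $p\in[0,1]$ and $m\in\mathbb{R}$ be such that
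\begin{equation}\label{eq:tangent}
\E[\max(y,X_i)]\geq(1-p)y+m\qquad\text{for all }y\in\mathbb{R},
\end{equation}
and let $a'\geq\max(\kappa,(1-p)a)$. Then $\sigma':=T_i(a,\theta,\sigma)$ satisfies
\[
v_{\sigma'}(z)\geq a(1-p)\theta+am+(1-a)g_{i-1}-a'z\qquad\text{for all }z\geq0.
\]
\end{lemma}

Thus a slope $a$ at time $i$ costs only $(1-p)a$ at time $i-1$, as long as this is at least $\kappa$. We choose the acceptance probabilities so as to use this saving. For $\mathbf{p}=(p_1,\ldots,p_n)\in[0,1]^n$, define
\begin{equation}\label{eq:Sb}
S_i:=\prod_{j\leq i}(1-p_j),\qquad b_i:=\min\Big(S_{i-1},\frac{\kappa}{1-p_i}\Big),\qquad\alpha_i:=\sum_{j\leq i}b_jp_j,
\end{equation}
with $S_0=1$, $\alpha_0=0$ and $\kappa/0=\infty$. These are continuous functions of $\mathbf{p}$.

\begin{lemma}\label{lem:selection}
Let $\mathbf{p}\in[0,1)^n$, let $0\leq r_j\leq p_j$ for all $j$, and put $R:=\prod_j(1-r_j)$. Then
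\[
\sum_{j=1}^nb_jr_j\geq\int_1^{1/R}\min\Big(\frac\kappa y,S_n\Big)\,dy.
\]
\end{lemma}

\begin{lemma}\label{lem:level}
There are $t\in[0,\infty)$ and $\lambda\in[0,1]$ such that the vector with entries
\[
p_i:=\P(X_i>t)+\lambda\,\P(X_i=t)
\]
has $\alpha_n=\rho$. For this vector, $F(t)\geq S_n\geq s>0$. Moreover, \eqref{eq:tangent} holds with $p=p_i$ and $m=m_i:=tp_i+\E[(X_i-t)^+]$.
\end{lemma}

From now on, $t$, $p_i$ and $m_i$ are as in Lemma~\ref{lem:level}.

\subsection{The Algorithm and Its Guarantee}

The rule $\sigma_0$ is constructed in three steps.
\begin{itemize}
\item[1.] Set $a_i:=\min(1,\kappa/S_i)$ for $0\leq i\leq n$. Then $a_0=\kappa$ and $b_i=S_{i-1}a_i$.
\item[2.] Set $A_n:=0$ and, for $i=n,\ldots,1$,
\begin{equation}\label{eq:rec}
\theta_i:=\frac{A_i-(1-a_i)g_i}{a_i},\qquad A_{i-1}:=a_i(1-p_i)\theta_i+a_im_i+(1-a_i)g_{i-1}.
\end{equation}
Let $k$ be the largest $i\geq1$ with $\theta_i>c$, and let $k:=0$ if there is none.
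\item[3.] Let $\sigma_n:=\infty$ and $\sigma_{i-1}:=T_i(a_i,\theta_i,\sigma_i)$ for $i=n,\ldots,k+1$. If $k\geq1$, replace $\sigma_k$ by the $k$-rule that follows $\sigma_k$ with probability $\kappa/a_k$ and $\pi_k$ otherwise, and then let $\sigma_{i-1}:=T_i(\kappa,c,\sigma_i)$ for $i=k,\ldots,1$.
\end{itemize}

\begin{proposition}\label{prop:guarantee}
We have $v_{\sigma_0}(z)\geq\min(A_0,\rho)-\kappa z$ for all $z\geq0$. If $k=0$, then $v_{\sigma_0}(z)\geq A_0-\kappa z$.
\end{proposition}

\begin{remark}
Once $\E[M]$, $t$ and $\lambda$ are known, the parameters are computed from $O(n)$ one-dimensional expectations. Finding $(t,\lambda)$ is a one-dimensional root search. Apart from the current time, the rule only has to remember whether it is active or passive.
\end{remark}

\section{Explicit Lower Bounds}\label{sec:bounds}

It remains to show that $A_0\geq\rho$. The base plays no role in this question. Solving the recursion \eqref{eq:rec} gives the following bound.

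\begin{proposition}\label{prop:A}
With $u:=\max(t,H)$,
\begin{equation}\label{eq:A}
A_0\geq\rho t+\int_t^u\sum_{j=1}^nb_j\P(X_j>x)\,dx+\sum_{j=1}^n(1-\alpha_{j-1})\,\E[(X_j-u)^+].
\end{equation}
\end{proposition}

Levels below $t$ carry the weight $\rho$, and levels above $u$ carry a weight of at least $\kappa\geq\rho$. Only the levels between $t$ and $H$ can cause a loss. Since $\E[M]=1\geq H$, any probability that $M$ lies below those levels is matched by an excess of $M$ above $H$. This leads to the next estimate.

\begin{proposition}\label{prop:final}
If $t\geq H$, then $A_0\geq\rho$. If $t<H$, then
\begin{equation}\label{eq:final}
A_0\geq\rho t+\gamma(H-t)+\kappa(1-H)+\kappa\,\E[(t-M)^+].
\end{equation}
\end{proposition}

\section{Numerical Illustration}\label{sec:num}

Table~\ref{tab:constants} lists the constants in \eqref{eq:constants}. The inequality $\gamma\geq\rho$ holds at $0.493$ and fails at $0.494$.

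\begin{table}[h]
\centering
\begin{tabular}{c||cccc}
$\rho$ & $0.490$ & $0.493$ & $0.494$ & $0.500$\\
\hline\hline
$s$ & $0.3634$ & $0.3584$ & $0.3567$ & $0.3466$\\
$\gamma$ & $0.4976$ & $0.4941$ & $0.4930$ & $0.4860$
\end{tabular}
\caption{The constants $s$ and $\gamma$, rounded to four decimals.}
\label{tab:constants}
\end{table}

To see the rule at work, take $\rho=1/2$ and $n=3$. Let $X_1=0.9$ with probability $1/4$, let $X_2=0.5$, and let $X_3=4.6$ with probability $1/10$, with $X_1$ and $X_3$ zero otherwise. Then $\E[M]=1$, $g_0=g_1=g_2=0.46$, $t=0.5$ and $\lambda=31/81$. The algorithm returns $k=0$ and
\[
(a_1,a_2,a_3)=(2/3,1,1),\qquad(\theta_1,\theta_2,\theta_3)\approx(0.483,\,0.46,\,0),\qquad A_0\approx0.545.
\]
Table~\ref{tab:example} compares the value of the rule with its guarantee. At $z=0.49$, the worthless outcome $X_1=0$ clears the threshold $\theta_1$. The resulting loss is limited because the rule then passes on with probability $1/3$.

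\begin{table}[h]
\centering
\begin{tabular}{c||ccccc}
$z$ & $0$ & $0.1$ & $0.49$ & $0.6$ & $1$\\
\hline\hline
$v_{\sigma_0}(z)$ & $0.563$ & $0.600$ & $0.340$ & $0.350$ & $0.225$\\
$A_0-z/2$ & $0.545$ & $0.495$ & $0.300$ & $0.245$ & $0.045$
\end{tabular}
\caption{Value and guarantee in the example.}
\label{tab:example}
\end{table}

\appendix

\section{Proofs of Section \ref{sec:alg}}

\begin{Proof}{Lemma \ref{lem:passive}}
(i) The claim is trivial for $i=n$. Assume it for some $i\geq1$, put $w:=H-z$, and run $\pi_{i-1}$. If $X_i\geq H$, it collects $X_i$. If $w\leq X_i<H$, it collects at least $w$. If $X_i<w$, it continues with $\pi_i$. Hence
\[
v_{\pi_{i-1}}(z)\geq\E[X_i1_{X_i\geq H}]+\P(X_i<H)\min(g_i,w).
\]
The right-hand side equals $g_{i-1}$ if $g_i\leq w$. Otherwise it is at least $w$, because $H\geq w$.

(ii) By (i), $v_{\pi_0}(z)\geq\min(\rho,2\rho-z)$. For $z\leq1$, this is at least $\rho-\kappa z$, since $2\rho-z-(\rho-\kappa z)=\rho(1-z)$. For $z\geq1$, we have $v_{\pi_0}(z)\geq0\geq\rho-\kappa z$.

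(iii) By \eqref{eq:g}, $g_i\geq H$ implies $g_{i-1}\geq H$. As $g_0<H$, all $g_i$ are below $H$, and therefore
\begin{equation}\label{eq:h}
h_i:=g_{i-1}-g_i=\E[(X_i-g_i)1_{X_i\geq H}]\geq0.
\end{equation}
\end{Proof}

\begin{Proof}{Lemma \ref{lem:step}}
Put $G(x):=x$ for $x\geq H$ and $G(x):=g_i$ for $x<H$, so that $\E[G(X_i)]=g_{i-1}$. Let $V(x,z)$ be the value of $\sigma'$ given $X_i=x$. Both $\sigma$ and $\pi_i$ use only later observations, so their values are not affected by this conditioning. We claim that, for all $x\geq0$,
\begin{align}
V(x,z)&\geq a\max(\theta-z,x)+(1-a)G(x),&&0\leq z\leq c,\label{eq:small}\\
V(x,z)&\geq a\max(\theta-c,x)+(1-a)G(x)-(1-a)(z-c),&&z>c.\label{eq:large}
\end{align}

Let $z\leq c$, so that $H-z\geq g_0\geq g_i$. There are three cases.
\begin{itemize}
\item If $x+z\geq H$, then $V=x$. Here $x\geq\theta-z$ and $x\geq g_i$, so also $x\geq G(x)$.
\item If $\theta\leq x+z<H$, then $V\geq ax+(1-a)g_i$ by Lemma~\ref{lem:passive}(i). Here $x\geq\theta-z$ and $G(x)=g_i$.
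\item If $x+z<\theta$, then $V\geq a(\theta-z)+(1-a)g_i$ by \eqref{eq:hyp}. Here $\theta-z>x$ and $G(x)=g_i$.
\end{itemize}
This proves \eqref{eq:small}.

Let $z>c$. Since $x\geq0$ and $\theta\leq c$, the third case cannot occur, and $\max(\theta-c,x)=x$. Moreover $H-z=g_0-(z-c)\geq g_i-(z-c)$. If $x+z\geq H$, then $V=x$ and $x\geq G(x)-(z-c)$. If $x+z<H$, then $G(x)=g_i$ and, by Lemma~\ref{lem:passive}(i),
\[
V\geq ax+(1-a)\min(g_i,H-z)\geq ax+(1-a)\big(g_i-(z-c)\big).
\]
This proves \eqref{eq:large}.

Taking expectations over $X_i$ and using \eqref{eq:tangent}, we obtain for all $z\geq0$
\[
v_{\sigma'}(z)\geq a(1-p)\theta+am+(1-a)g_{i-1}-a(1-p)\min(z,c)-(1-a)(z-c)^+.
\]
The lemma follows from $a(1-p)\leq a'$ and $1-a\leq1-\kappa\leq\kappa\leq a'$.
\end{Proof}

\begin{Proof}{Lemma \ref{lem:selection}}
Put $R_j:=\prod_{l\geq j}(1-r_l)$, so that $R_1=R$ and $R_{n+1}=1$. From $r_l\leq p_l$ we get
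\[
S_{j-1}=\frac{S_n}{\prod_{l\geq j}(1-p_l)}\geq\frac{S_n}{R_j},\qquad\frac{\kappa}{1-p_j}\geq\frac{\kappa}{1-r_j}=\frac{\kappa R_{j+1}}{R_j}.
\]
Since $r_j/R_j=1/R_j-1/R_{j+1}$, it follows that
\[
b_jr_j\geq\min(S_n,\kappa R_{j+1})\Big(\frac1{R_j}-\frac1{R_{j+1}}\Big)\geq\int_{1/R_{j+1}}^{1/R_j}\min\Big(\frac\kappa y,S_n\Big)\,dy.
\]
Summing over $j$ completes the proof.
\end{Proof}

\begin{Proof}{Lemma \ref{lem:level}}
Let $\mathbf{p}(x):=(\P(X_i\geq x))_{i\leq n}$ and
\[
t:=\sup\{x\geq0:\alpha_n(\mathbf{p}(x))\geq\rho\}.
\]
We have $\alpha_n(\mathbf{p}(0))=1$, and $\alpha_n(\mathbf{p}(x))\leq\sum_i\P(X_i\geq x)\to0$ as $x\to\infty$. Hence $t\in[0,\infty)$. By left-continuity of $\mathbf{p}(\cdot)$, we have $\alpha_n(\mathbf{p}(t))\geq\rho$. Letting $x\downarrow t$ shows that $\alpha_n\leq\rho$ at the vector $(\P(X_i>t))_{i\leq n}$. The intermediate value theorem on the segment between these two vectors yields $\lambda$.

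For any $\mathbf{p}$ with $0<S_n\leq\kappa$, Lemma~\ref{lem:selection} with $r_j=p_j$ gives
\[
\alpha_n\geq\int_1^{1/S_n}\min\Big(\frac\kappa y,S_n\Big)\,dy=\kappa-S_n+\kappa\ln\frac1\kappa=s+\rho-S_n.
\]
By continuity, $\alpha_n\geq s+\rho-S_n$ also holds when $S_n=0$. So $\alpha_n=\rho$ forces $S_n\geq s$ if $S_n\leq\kappa$. If $S_n>\kappa$, then $S_n\geq s$ holds trivially. Next, $F(t)=\prod_i\P(X_i\leq t)\geq S_n$.

Finally, put $\chi:=1_{X_i>t}+\lambda1_{X_i=t}$. Then $\max(y,X_i)\geq(1-\chi)y+\chi X_i$, while $\E[\chi]=p_i$ and $\E[\chi X_i]=m_i$. This gives \eqref{eq:tangent}.
\end{Proof}

\begin{Proof}{Proposition \ref{prop:guarantee}}
We first show by backward induction that, before the replacement in Step~3,
\begin{equation}\label{eq:ind}
v_{\sigma_i}(z)\geq A_i-a_iz\qquad\text{for all }z\geq0\text{ and }i=n,\ldots,k.
\end{equation}
This is clear for $i=n$. Suppose it holds for some $i>k$. Then $\theta_i\leq c$, and by the definition of $\theta_i$, inequality \eqref{eq:ind} implies \eqref{eq:hyp} with $(a,\theta)=(a_i,\theta_i)$. Also
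\[
(1-p_i)a_i\leq\min(1,\kappa/S_{i-1})=a_{i-1},\qquad a_{i-1}\geq\kappa.
\]
Lemma~\ref{lem:step} with $(p,m,a')=(p_i,m_i,a_{i-1})$ now gives \eqref{eq:ind} for $i-1$. This settles the case $k=0$.

Let $k\geq1$. For $z\leq c$, the rule that replaces $\sigma_k$ has value at least
\[
\frac{\kappa}{a_k}\big(a_k(\theta_k-z)+(1-a_k)g_k\big)+\Big(1-\frac{\kappa}{a_k}\Big)g_k\geq\kappa(c-z)+(1-\kappa)g_k.
\]
Inequality \eqref{eq:tangent} always holds with $p=m=0$. We apply Lemma~\ref{lem:step} with this choice, with $a=a'=\kappa$ and $\theta=c$, successively for $i=k,\ldots,1$. This gives
\[
v_{\sigma_0}(z)\geq\kappa c+\rho g_0-\kappa z\qquad\text{for all }z\geq0.
\]
Because $g_0<\rho$ and $\kappa\geq\rho$,
\[
\kappa c+\rho g_0=2\kappa\rho-(\kappa-\rho)g_0\geq2\kappa\rho-(\kappa-\rho)\rho=\rho.
\]
\end{Proof}

\section{Proofs of Section \ref{sec:bounds}}

\begin{Proof}{Proposition \ref{prop:A}}
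Put $w_i:=S_{i-1}(1-a_i)=S_{i-1}-b_i\geq0$, and let $h_i$ be as in \eqref{eq:h}. Multiplying the second identity in \eqref{eq:rec} by $S_{i-1}$ and inserting the first, we get
\[
S_{i-1}A_{i-1}-S_iA_i=b_im_i+w_i\big(g_{i-1}-(1-p_i)g_i\big)=b_im_i+w_ih_i+w_ip_ig_i.
\]
We sum over $i$, using $g_i=\sum_{j>i}h_j$ and $\sum_{i<j}w_ip_i=1-S_{j-1}-\alpha_{j-1}$. This yields
\begin{equation}\label{eq:exact}
A_0=\sum_{j=1}^nb_jm_j+\sum_{j=1}^n(1-\alpha_{j-1}-b_j)\,h_j.
\end{equation}
The coefficient of $h_j$ equals $w_j+\sum_{i<j}w_ip_i$, so it is nonnegative. Since $g_j<H\leq u$, we have $h_j\geq\E[(X_j-u)^+]$. Moreover,
\[
m_j=tp_j+\int_t^u\P(X_j>x)\,dx+\E[(X_j-u)^+].
\]
Substituting both relations in \eqref{eq:exact} and using $\sum_jb_jp_j=\rho$ gives \eqref{eq:A}.
\end{Proof}

\begin{Proof}{Proposition \ref{prop:final}}
We have $1-\alpha_{j-1}\geq\kappa$ and $\sum_j(X_j-u)^+\geq(M-u)^+$. So the last term in \eqref{eq:A} is at least $\kappa\,\E[(M-u)^+]$. If $t\geq H$, then
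\[
A_0\geq\rho t+\kappa\,\E[(M-t)^+]\geq\rho\,\E[M]=\rho.
\]

Let $t<H$. Since $\E[M]=1$,
\begin{equation}\label{eq:parity}
\E[(M-H)^+]=1-H+\E[(H-M)^+]=1-H+\E[(t-M)^+]+\int_t^HF(x)\,dx.
\end{equation}
It therefore suffices to show that
\begin{equation}\label{eq:levelwise}
\sum_{j=1}^nb_j\P(X_j>x)+\kappa F(x)\geq\gamma\qquad\text{for all }x\geq t.
\end{equation}
We apply Lemma~\ref{lem:selection} with $r_j=\P(X_j>x)\leq p_j$, so that $R=F(x)$. As $S_n\geq s$, the left-hand side of \eqref{eq:levelwise} is at least $\psi(1/F(x))$, where
\[
\psi(y):=\int_1^y\min\Big(\frac\kappa w,s\Big)\,dw+\frac\kappa y,\qquad y\geq1.
\]
We have $\psi'(y)=\min(\kappa/y,s)-\kappa/y^2$, and $\kappa/y\geq\kappa/y^2$. Thus $\psi$ is nonincreasing up to $y_*:=\sqrt{\kappa/s}\geq1$ and nondecreasing afterwards. For $1\leq w\leq y_*$, we have $\kappa/w\geq\sqrt{\kappa s}\geq s$. Hence
\[
\min_{y\geq1}\psi(y)=s(y_*-1)+\frac{\kappa}{y_*}=2\sqrt{\kappa s}-s=\gamma.
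\]
\end{Proof}

\section{Proofs of Section \ref{sec:main}}

\begin{Proof}{Theorem \ref{th:main}}
Suppose $\gamma\geq\rho$. If $g_0\geq\rho$, then \eqref{eq:target} holds by Lemma~\ref{lem:passive}(ii). Otherwise, Proposition~\ref{prop:final} gives $A_0\geq\rho$: for $t<H$, the right-hand side of \eqref{eq:final} is at least $\rho t+\rho(H-t)+\rho(1-H)=\rho$. Then \eqref{eq:target} holds by Proposition~\ref{prop:guarantee}.

For $\rho=0.493$, we have $\kappa=0.507$ and $\ln(1/\kappa)>0.679$, so that
\[
s>0.507\cdot1.679-0.493>0.358.
\]
The map $x\mapsto2\sqrt{\kappa x}-x$ increases on $[0,\kappa]$, and $0.507\cdot0.358>0.426^2$. Therefore $\gamma>0.852-0.358=0.494>\rho$.
\end{Proof}

\begin{Proof}{Theorem \ref{th:half}}
Take $\rho=\kappa=1/2$, so that $H=1$, $s=\frac12\ln2$ and $1-2\gamma=(1-\sqrt{\ln2})^2$. By Lemma~\ref{lem:passive}(ii) and Propositions~\ref{prop:guarantee} and~\ref{prop:final}, we may assume $g_0<1/2$ and $t<1$, and we only have to show that $A_0\geq1/2$.

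(i) All $p_j$ equal some $p>0$. Put $\mu:=np$. From $s\leq S_n\leq e^{-\mu}$ we get $\mu\leq\ln(1/s)<1.06$. Since $\alpha_n=1/2$, we have $\sum_jb_j=n/(2\mu)$. Also $b_j\geq\min(S_n,\kappa)\geq s$, whence
\[
\sum_{j=1}^n(1-\alpha_{j-1})=\sum_{j=1}^n\Big(\frac12+p\sum_{l\geq j}b_l\Big)\geq\frac n2\,(1+s\mu).
\]
We insert this in \eqref{eq:A}. We use $n\P(X_1>x)\geq1-F(x)$ and, by \eqref{eq:parity},
\[
n\,\E[(X_1-1)^+]\geq\E[(M-1)^+]\geq\int_t^1F(x)\,dx.
\]
The result is
\[
A_0\geq\frac t2+\frac12\int_t^1\Big(\frac{1-F(x)}{\mu}+(1+s\mu)F(x)\Big)\,dx.
\]
If $\mu\leq1$, the integrand is at least $1$. If $1<\mu<1.06$, then $1/\mu>0.94$, and $F(x)\geq s$ for $x\geq t$. So the integrand is at least $1-0.06+s^2>1$. In both cases $A_0\geq1/2$.

(ii) Lemma~\ref{lem:level} gives $F(t)\geq s$, hence $t\geq q$. By \eqref{eq:final} and \eqref{eq:tail},
\[
2A_0-1\geq\E[(t-M)^+]-(1-2\gamma)(1-t)\geq\E[(q-M)^+]-(1-2\gamma)(1-q)\geq0.
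\]
\end{Proof}

\begin{Proof}{Corollary \ref{cor:ifr}}
We verify \eqref{eq:tail}, writing $s=\frac12\ln2$. If $\P(M>q)=0$, the right-hand side of \eqref{eq:tail} is nonpositive. Otherwise the concave function $\ln(1-F)$ is finite near $q$. It is therefore continuous at $q$, so $F(q)=s$, and there is $\eta\in\mathbb{R}$ with
\[
1-F(x)\leq(1-s)e^{-\eta(x-q)}\qquad\text{for all }x\in\mathbb{R}.
\]
Since $F(-1)=0$, we must have $\eta>0$. It follows that $\E[M]-q\leq\E[(M-q)^+]\leq1/\eta$, while
\[
\E[(q-M)^+]\geq\int_0^\infty\big(1-(1-s)e^{\eta y}\big)^+dy=\frac{-\ln(1-s)-s}{\eta}\geq\frac{s^2}{2\eta}>\frac{0.06}{\eta}.
\]
As $(1-\sqrt{\ln2})^2<0.029$, condition \eqref{eq:tail} holds.
\end{Proof}

\begin{Proof}{Proposition \ref{prop:signed}}
Choose a constant $C>0$ with $|\xi_i|\leq C$ for all $i$, and let $\varepsilon\in(0,1/2]$. Put $X_i:=C+\xi_i$ for $i\leq n$ and $X_{n+1}:=C$. Independently of everything else, let $X_{n+2}$ equal $C/\varepsilon$ with probability $\varepsilon$ and zero otherwise. With $\xi^*:=\max(0,\xi_1,\ldots,\xi_n)$, we have
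\[
\E[M]=C+(1-\varepsilon)(C+\E[\xi^*]).
\]
For any rule $\tau$, the event $\{\tau=n+2\}$ is decided before $Y_{n+2}$ is seen, so it is independent of $X_{n+2}$. Hence $\E[X_\tau]=C+\E[\xi_\tau1_{\tau\leq n}]$. If $\tau$ satisfies \eqref{eq:problem} with $\rho=1/2$, then
\[
\E[\xi_\tau1_{\tau\leq n}]\geq\frac12\big(\E[\xi^*]-\E[Z]\big)-\frac\varepsilon2\big(C+\E[\xi^*]\big).
\]
Up to time $n$, the rule $\tau$ depends only on the observations $Z+\xi_i$. Letting $\varepsilon\downarrow0$ completes the proof.
\end{Proof}

\end{document}
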